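\documentclass[oneside, a4paper, 10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black]{hyperref}

\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
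\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\large\textbf{THE JOINT DISTRIBUTION OF RANDOM GROUPS\\ UNDER ARBITRARY SHIFTS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-14mm}

\begin{abstract}
Let $A$ be a random $n\times(n+u)$ matrix over $\Z_p$ with independent $\alpha$-balanced entries, and let $B_1,\dots,B_m$ be arbitrary deterministic matrices. We show that the joint distribution of the cokernels of the $A+B_j$ is universal at the sharp threshold $\alpha n-\log n\to\infty$, even if $m$ is as large as a small multiple of $\alpha n-\log n$. For fixed $m$ we describe all the limiting distributions, in terms of subrings of $\Z_p^m$. The cokernels are asymptotically independent exactly when the ranks modulo $p$ of all the differences $B_j-B_k$ tend to infinity. We also give a necessary and sufficient condition for the independence of any number of non-abelian random groups with shifted relations. The abelian results rest on a sieve that converges even where the mixed moments are too large for the known uniqueness theorems.
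\end{abstract}

\section{Introduction}\label{Sec1}

The usual way to identify the distribution of a random group is to count its surjections onto fixed finite groups. For several groups built from the same random data one counts tuples of surjections. These counts can grow very quickly when the groups are strongly dependent. In this paper we find joint distributions without any assumption on the dependence.

Fix a prime $p$ and an integer $u\ge0$, and put $N=n+u$. Let $\GG_p$ be the set of finite abelian $p$-groups up to isomorphism. If $U\in\M_{n\times N}(\Z_p)$ is Haar random, then the distribution of $\cok(U)$ tends to the Cohen--Lenstra measure
\[
\nu_u(H)=\frac{\prod_{k\ge1}(1-p^{-k-u})}{|H|^u|\Aut(H)|}\qquad(H\in\GG_p);
\]
this goes back to Friedman and Washington \cite{FW89}. A random matrix over $\Z_p$ is \emph{$\alpha$-balanced} if its entries are independent and each of them lies in any given class modulo $p$ with probability at most $1-\alpha$. Wood \cite{Woo19} obtained the same limit for fixed $\alpha>0$, and Nguyen and Wood \cite{NW22} obtained it when $\alpha n/\log n\to\infty$.

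Lee \cite{Lee23,Lee24} studied the cokernels of several shifts of one random matrix. We write $r_p(B)$ for the rank of $B$ modulo $p$.

\begin{theorem}\label{thmLee}
(\cite[Theorems 1.5, 1.6 and 1.8]{Lee24}) Let $A_n\in\M_{n\times N}(\Z_p)$ be $\alpha_n$-balanced, where $\alpha_nn/\log n\to\infty$.
\begin{enumerate}
\item If $u=0$ and the integers $t_1,\dots,t_m$ are distinct modulo $p$, then $(\cok(A_n+t_jI_n))_j$ converges in distribution to $\nu_0^m$.
\item If $r_p(B_n)\to\infty$, then $(\cok(A_n),\cok(A_n+B_n))$ converges in distribution to $\nu_u^2$.
\item If $u=0$, then $(\cok(A_n),\cok(A_n+pI_n))$ has an explicit universal limiting distribution.
\end{enumerate}
\end{theorem}

The proof uses the mixed moments $\EE\prod_j\#\Sur(X_j,H_j)$, which were introduced independently by Nguyen and Van Peski \cite{NVP22}. Jung and Lee \cite{JL23} observed that, already for three shifts $px_jI_n$, the available uniqueness theorems do not apply to these moments. For scalar shifts one can instead regard the cokernel of a polynomial in $A_n$ as a $\Z_p[t]$-module, and Cheong and Yu \cite{CY23} proved universality for such modules. The condition on $\alpha_n$ has been weakened in a series of papers \cite{Lee25,JLY26,She26a,She26b}. The last of these, by Shen, proves the theorem of Cheong and Yu when $\alpha_nn-\log n\to\infty$, and so covers any fixed set of scalar shifts. General shifts carry no such $\Z_p[t]$-module structure, and for them we know of no result beyond Theorem \ref{thmLee}(2).

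Our first theorem makes no hypothesis on the shifts, and it allows their number to grow. It concerns the column spaces, which determine the cokernels. We write $\tv$ for total variation distance. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $p$ and $u$, which may change from line to line.

\begin{theorem}\label{thmA}
Let $A\in\M_{n\times N}(\Z_p)$ be $\alpha$-balanced and let $U$ be Haar random. For every $m\ge1$ and all $B_1,\dots,B_m\in\M_{n\times N}(\Z_p)$,
\[
\tv\Big(\big(\im(A+B_j)\big)_{j\le m},\ \big(\im(U+B_j)\big)_{j\le m}\Big)\le C^m e^{-c(\alpha n-\log n)}.
\]
\end{theorem}

Because of zero rows, the condition $\alpha n-\log n\to\infty$ cannot be weakened even for $m=1$ \cite[Example 1.5]{She26b}. For fixed $\alpha$ the theorem allows $m\le cn$, and this order is best possible (Remark \ref{rmkSharpA}). For a single matrix over a finite local ring, with i.i.d.\ entries of a fixed law, universality of the column space was proved by Lvov \cite{Lvo26} by another method.

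The next theorem contains parts (1) and (2) of Theorem \ref{thmLee}.

\begin{theorem}\label{thmB}
Let $m\ge2$, let $A$ and $B_1,\dots,B_m$ be as in Theorem \ref{thmA}, and put
\[
r=\min_{j\ne k}r_p(B_j-B_k),\qquad \kappa=\min(r,\ \alpha n-\log n).
\]
\begin{enumerate}
\item We have
\[
\tv\Big(\big(\cok(A+B_j)\big)_{j\le m},\ \nu_u^m\Big)\le 200^mp^{-r}+C^me^{-c(\alpha n-\log n)}.
\]
The second term can be omitted if $A$ is Haar random.
\item Let $m$ be fixed, and let the other data vary with $n$ so that $\alpha n-\log n\to\infty$. Then the joint distribution converges to $\nu_u^m$ if and only if $r\to\infty$.
\item For each $\varepsilon>0$ there is $c'=c'(p,u,\varepsilon)>0$ with the following property. If $m\le c'\kappa$ and the sets $\cS_j\subset\GG_p$ satisfy $\nu_u(\cS_j)\ge\varepsilon$, then
\[
\PP\big(\cok(A+B_j)\in\cS_j\text{ for all }j\big)=\big(1+O(e^{-c'\kappa})\big)\prod_{j=1}^m\nu_u(\cS_j).
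\]
This range has the optimal order. There are examples with $m\le C\kappa$ and $\kappa\to\infty$ in which the probability divided by the product tends to infinity, both with $\kappa=r$ and with $\kappa=\alpha n-\log n$.
\end{enumerate}
\end{theorem}

In particular, pairwise asymptotic independence implies mutual asymptotic independence, whatever linear relations hold among the $B_j$.

We now drop the rank condition and describe every possible limit. Fix $m$. We regard an $m$-tuple $B=(B_1,\dots,B_m)$ of matrices as one matrix over the ring $\Z_p^m$, in which $\Z_p$ is embedded diagonally, and we write $\cok(B)=(\cok(B_j))_{j\le m}$. Let $\T=\Q_p/\Z_p$. For $z\in\T^m$ put $z\cdot B=\sum_jz_jB_j$. Let $\rk(z\cdot B)$ be the least number of generators of the finite group generated by its rows (equivalently, by its columns).

Call a sequence $B_n\in\M_{n\times N}(\Z_p^m)$ \emph{regular} if, for every $z\in\T^m$ with $\sum_jz_j=0$, the sequence $\rk(z\cdot B_n)$ is bounded or tends to infinity. Since $\T^m$ is countable, every sequence has a regular subsequence. For a regular sequence define
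\begin{equation}\label{eqWP}
\begin{split}
W&=\Big\{z\in\T^m \Bigm| \sum\nolimits_jz_j=0\text{ and }\rk(z\cdot B_n)\text{ is bounded}\Big\},\\
P&=\Big\{x\in\Z_p^m\Bigm| \sum\nolimits_jx_jz_j=0\text{ for all }z\in W\Big\}.
\end{split}
\end{equation}
The \emph{ring of the sequence} is the $\Z_p$-subalgebra of $\Z_p^m$ generated by $P$. (All subalgebras contain $1$.)

An infinite matrix $E=(E_{il})_{i,l\ge1}$ over $\Z_p^m$ is \emph{null} if, for every $k$, only finitely many of its entries are nonzero modulo $p^k$. Let $E^{(n)}$ be its upper left $n\times N$ block.

\begin{theorem}\label{thmC}
Let $A_n\in\M_{n\times N}(\Z_p)$ be $\alpha_n$-balanced, where $\alpha_nn-\log n\to\infty$. For a $\Z_p$-subalgebra $R\subset\Z_p^m$, let $Y_n^R$ be Haar random in $\M_{n\times N}(R)$.
\begin{enumerate}
\item If $(B_n)$ is regular with ring $R$, then $\tv\big(\cok(A_n+B_n),\cok(Y_n^R+B_n)\big)\to0$.
\item For every $R$ and every null matrix $E$, the distribution of $\cok(Y_n^R+E^{(n)})$ converges to a probability measure $\nu_{R,E}$ on $\GG_p^m$.
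\item For any sequence $(B_n)$, every subsequence has a further subsequence along which $\cok(A_n+B_n)$ converges in distribution to some $\nu_{R,E}$. Conversely, every $\nu_{R,E}$ is the limit for some sequence $(B_n)$.
\end{enumerate}
\end{theorem}

So the shifts make a random matrix over $\Z_p$ behave like a Haar random matrix over a larger ring. Independence arises from $R=\Z_p^m$. Theorem \ref{thmLee}(3) is the case $R=\{(x_1,x_2)\mid x_1\equiv x_2\bmod p\}$ and $E=0$; see Corollary \ref{corPe}.

Finally we consider non-abelian groups. Let $F_n$ be the free profinite group of rank $n$, and let $r_1,\dots,r_N\in F_n$ be independent and Haar random. Angle brackets denote closed normal closure. Liu and Wood \cite{LW20} showed that $F_n/\langle r_1,\dots,r_N\rangle$ converges in distribution to a measure $\mu_u$ on their space $\GG$ of profinite groups. Jung and Lee \cite{JL26} recently obtained this limit for other kinds of relations. Given deterministic elements $b_{j,i}\in F_n$ ($j\le m$, $i\le N$), which depend on $n$, put
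\[
X_{n,j}=F_n/\langle r_1b_{j,1},\dots,r_Nb_{j,N}\rangle .
\]
For $m=2$ and $b_{1,i}=1$, Lee \cite[Theorem 1.11]{Lee24} proved asymptotic independence when $\langle b_{2,1},\dots,b_{2,N}\rangle$ contains $d_n\to\infty$ members of a basis of $F_n$. We find the exact condition, for every $m$. For a finite group $S$ put
\[
\delta_{n}^{jk}(S)=|S|^{-n}\,\#\{\phi\in\Hom(F_n,S)\mid\phi(b_{j,i})=\phi(b_{k,i})\text{ for all }i\le N\}.
\]

\begin{theorem}\label{thmD}
For fixed $m\ge2$ the following are equivalent.
\begin{enumerate}
\item $(X_{n,1},\dots,X_{n,m})$ converges in distribution to $\mu_u^m$.
\item $(X_{n,j},X_{n,k})$ converges in distribution to $\mu_u^2$ for all $j\ne k$.
\item $\delta_n^{jk}(S)\to0$ for all $j\ne k$ and every finite simple group $S$.
\end{enumerate}
\end{theorem}

Condition (3) is strictly weaker than Lee's already for $m=2$ (Remark \ref{rmkNonab}).

\begin{remark}
Two quantitative questions remain open. We have not optimized the exponent $c$ in Theorem \ref{thmA}. Also, the optimality in Theorem \ref{thmB}(3) concerns relative errors, and we do not know whether, for Haar matrices, the distance in Theorem \ref{thmB}(1) stays small for $m$ between $Cr$ and $cr^2$. It need not be small for $m\ge Cr^2$. Indeed, if $n=r$, then the set of indices $j$ with $\cok(A+B_j)=0$ takes at most $p^{r(r+u)}$ values.
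\end{remark}

Section \ref{Sec2} constructs the sieve. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Section \ref{Sec3}, and Theorem \ref{thmD} is proved in Section \ref{Sec4}.

\section{A sieve determines the joint distribution}\label{Sec2}

M\"obius inversion recovers the distribution of a random group from its moments, as in the work of Sawin and Wood \cite{SW22}. Applied to $m$ cokernels at once, it can give a series whose expectation does not converge absolutely. We invert one cokernel at a time, and at each step we sieve only by vectors on which $A$ has not yet been prescribed.

\subsection{Chains}\label{Sub21}

Fix $B_1,\dots,B_m\in\M_{n\times N}(\Z_p)$. Elements of $\T^n$ are row vectors. For $A\in\M_{n\times N}(\Z_p)$ put
\[
K_j=\{v\in\T^n\mid v(A+B_j)=0\},\qquad K(A)=(K_1,\dots,K_m).
\]
By Pontryagin duality, $K_j$ and $\im(A+B_j)$ determine each other, and $K_j\cong\cok(A+B_j)$ if either group is finite. For a Haar random matrix $U$ these groups are almost surely finite. If $L\subset\T^n$ is a finite subgroup, then $\Z_p^n\to\Hom(L,\T)$ is surjective, so
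\begin{equation}\label{eqHaar}
\PP\big(vU=\varphi(v)\text{ for all }v\in L\big)=|L|^{-N}\qquad(\varphi\in\Hom(L,\T^N)).
\end{equation}
For $Q\in\GG_p$ let $\mu(Q)=(-1)^dp^{d(d-1)/2}$ if $Q\cong\F_p^d$, and let $\mu(Q)=0$ otherwise. We use the conventions $B_{m+j}=B_j$ and $K_{m+j}=K_j$.

\begin{definition}
A \emph{chain} of length $t\le2m$ is a sequence $\pi=(X_1,\dots,X_t)$ of finite subgroups of $\T^n$ of the following kind. It has a \emph{sum} $L(\pi)=L_t=X_1+\dots+X_t$ and a homomorphism $\varphi_t:L_t\to\T^N$. The empty sequence is a chain, with $L_0=0$. Given a chain of length $t-1$, put
\[
J_t=\{v\in L_{t-1}\mid\varphi_{t-1}(v)=-vB_t\}.
\]
We may append $X_t$ if $X_t\cap L_{t-1}=J_t$ and, in the case $t>m$, also $J_t=X_{t-m}$. Then $\varphi_t$ is the unique extension of $\varphi_{t-1}$ with $\varphi_t(v)=-vB_t$ on $X_t$.

The \emph{weight} of $\pi$ is $w(\pi)=\prod_{m<s\le t}\mu(X_s/X_{s-m})$. A matrix $A$ \emph{follows} $\pi$ if $vA=\varphi_t(v)$ on $L_t$, that is, if $X_s\subset K_s$ for all $s\le t$. A chain \emph{completes} $M=(M_1,\dots,M_m)$ if it has length $2m$ and begins with $M$.
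\end{definition}

Suppose that $A$ follows a chain of length $t-1$. Then $J_t=K_t\cap L_{t-1}$. If $t>m$ and $J_t\ne X_{t-m}$, the chain has no extension. Otherwise its extensions by one term that $A$ follows are given by all finite $X_t$ with $J_t\subset X_t\subset K_t$.

Let $\DD$ be a family of finite subgroups of an abelian $p$-group. We call $\DD$ a \emph{down-set} if it contains $0$ and is closed under taking subgroups. Its \emph{boundary} $\partial\DD$ consists of the subgroups that are not in $\DD$ but have a subgroup of index $p$ in $\DD$. The next lemma is a truncated form of Weisner's identity.

\begin{lemma}\label{lemTrunc}
If $\DD$ is a down-set in a finite $\F_p$-vector space $V$, then
\[
\Big|\one_{V=0}-\sum_{X\in\DD}\mu(X)\Big|\le\sum_{X\in\partial\DD}|\mu(X)|.
\]
\end{lemma}

\begin{proof}
We may assume that $V\ne0$. Fix a line $\ell$. Put each subspace $X\supset\ell$ in one block with its $p^{\dim X-1}$ hyperplanes that do not contain $\ell$. These blocks partition the set of subspaces, and $\mu$ sums to zero on each block. So a block contributes to $\sum_{X\in\DD}\mu(X)$ only if its top member $X$ is outside $\DD$ and one of its hyperplanes is in $\DD$. In that case $X\in\partial\DD$, and the contribution has absolute value at most $|\mu(X)|$.
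\end{proof}

\begin{proposition}\label{propSieve}
Let $\DD$ be a down-set in $\T^n$ and let $A\in\M_{n\times N}(\Z_p)$. For an $m$-tuple $M$ of finite subgroups of $\T^n$, let $S_M(A)$ be the total weight of the chains that complete $M$, are followed by $A$, and have sum in $\DD$. Then
\[
\sum_M\big|\one_{K(A)=M}-S_M(A)\big|\le\sum_{\substack{\pi\text{ followed by }A\\ L(\pi)\in\partial\DD}}|w(\pi)|,
\]
where the chains on the right have any length.
\end{proposition}

\begin{proof}
Suppose first that $M$ is a chain followed by $A$ with sum in $\DD$. For $0\le t\le m$, let $\Pi_t$ be the set of chains of length $m+t$ that begin with $M$, are followed by $A$, and have sum in $\DD$. Only finitely many of them have nonzero weight. Let $S_t$ be their total weight, and let $I_t$ be the indicator of the condition that $K_i=M_i$ for all $t<i\le m$. Then $I_0S_0=\one_{K(A)=M}$ and $I_mS_m=S_M(A)$. Moreover,
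\[
I_tS_t-I_{t-1}S_{t-1}=I_t\sum_{\pi\in\Pi_{t-1}}w(\pi)\Big(\sum_{X:\,(\pi,X)\in\Pi_t}\mu(X/M_t)-\one_{K_t=M_t}\Big).
\]

Fix $\pi\in\Pi_{t-1}$ and put $L=L(\pi)$. If $K_t\cap L\ne M_t$, then both terms in the bracket vanish. Otherwise we apply Lemma \ref{lemTrunc} to $V=(K_t/M_t)[p]$ and to the down-set of those $X/M_t\subset V$ with $L+X\in\DD$. If $M_t\subset X'\subset X\subset K_t$, then $[L+X:L+X']=[X:X']$. So the bracket is bounded in absolute value by the sum of $|\mu(X/M_t)|$ over the chains $(\pi,X)$ that are followed by $A$ and have sum in $\partial\DD$. Summing over $t$, we see that the term of $M$ is bounded by the contribution to the right side of the chains of length greater than $m$ that begin with $M$.

For any other $M$ we have $S_M(A)=0$, so its term vanishes unless $M=K(A)$. In that case $M$ is a chain followed by $A$, so its sum is not in $\DD$. Take the least $j$ with $K_1+\dots+K_j\notin\DD$. Then take a minimal $X$ with $J_j\subset X\subset K_j$ and $L_{j-1}+X\notin\DD$. The chain $(K_1,\dots,K_{j-1},X)$ is followed by $A$, has sum in $\partial\DD$, and has weight $1$. Its length is at most $m$, so it has not been used above.
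\end{proof}

\subsection{The total mass of the chains}\label{Sub22}

We use two identities of Cohen and Lenstra \cite{CL84}:
\begin{equation}\label{eqCL}
\sum_{Q\in\GG_p}\frac{|Q|^{-s}}{|\Aut(Q)|}=\prod_{i\ge1}(1-p^{-s-i})^{-1}\quad(s>-1),\qquad\sum_{Q\in\GG_p}|Q[p]|\,\nu_u(Q)=1+p^{-u}.
\end{equation}
For a function $f\ge0$ on $\T^n$, let $\|f\|$ be the supremum of the averages of $f$ over the cosets of $\T^n[p]\cong\F_p^n$.

\begin{lemma}\label{lemMass}
For every $f\ge0$ and $D\ge1$, and uniformly in $B_1,\dots,B_m$, we have
\begin{gather}
\sum_\pi|w(\pi)|\,|L(\pi)|^{1/2-N}\le C^m,\label{eqMass1}\\
\sum_{\pi:\,|L(\pi)|\le D}|w(\pi)|\,|L(\pi)|^{-N}\sum_{0\ne v\in L(\pi)}f(v)\le C^mD\|f\|.\label{eqMass2}
\end{gather}
\end{lemma}

\begin{proof}
Put $\omega(Q)=\max(1,|\mu(Q)|)$ and $C_0=\sum_Q\omega(Q)|Q|^{1/2}/|\Aut(Q)|$. This is finite by \eqref{eqCL} and the bound $|\GL_d(\F_p)|\ge p^{d^2}/4$.

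Fix a chain of length $t-1$. Appending $X_t$ with $X_t/J_t\cong Q$ multiplies the order of the sum by $|Q|$, and multiplies $|w|$ by at most $\omega(Q)$. Each such $X_t$ comes from $|\Aut(Q)|$ injections $\iota:Q\to\T^n/J_t$. Since $\T^n/J_t\cong\T^n$, there are at most $|Q|^n/|\Aut(Q)|$ choices of $X_t$. Therefore summing over one more term multiplies $|w||L|^{1/2-N}$ by at most $C_0$, and the same holds for $|w||L|^{-N}$. This proves \eqref{eqMass1}.

For \eqref{eqMass2}, fix again a chain of length $t-1$, and fix $Q$ with $|Q||L_{t-1}|\le D$. The set $L_t\setminus L_{t-1}$ is the union of the cosets $\iota(q)+L_{t-1}$ for $0\ne q\in Q$. Let $q$ have order $p^e>1$, and let $\iota$ be uniform among \emph{all} homomorphisms $Q\to\T^n/J_t$. As $\T^n/J_t$ is divisible, $\iota(q)$ is uniform in $(\T^n/J_t)[p^e]$. Hence a uniform element of $\iota(q)+L_{t-1}$ is uniform in a finite group containing $\T^n[p]$. It follows that
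\[
\sum_{X_t:\,X_t/J_t\cong Q}\ \sum_{v\in L_t\setminus L_{t-1}}f(v)\le\frac{|Q|^n}{|\Aut(Q)|}\,D\|f\|.
\]
Thus, for $t\le s\le 2m$, the chains of length $s$ and the vectors $v\in L_t\setminus L_{t-1}$ contribute at most $C_0^sD\|f\|$ to \eqref{eqMass2}. It remains to sum over $s$ and $t$.
\end{proof}

In Proposition \ref{propSieve}, let $\DD$ consist of all finite subgroups, so that $\partial\DD$ is empty. By \eqref{eqHaar} and \eqref{eqMass1} we obtain the absolutely convergent formula
\begin{equation}\label{eqExact}
\PP(K(U)=M)=\sum_{\pi\text{ completes }M}w(\pi)\,|L(\pi)|^{-N}.
\end{equation}

\section{Joint distribution of the cokernels of shifted matrices}\label{Sec3}

\subsection{Universality}\label{Sub31}

In this section we prove Theorem \ref{thmA}. We may assume that $\alpha n-\log n$ exceeds a large constant, since otherwise the bound is trivial. Then $n$ is large as well. Put
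\[
\alpha'=\min(\alpha,1/2),\qquad\beta=\alpha'(1-\alpha'),\qquad\lambda=\beta n,\qquad\Lambda=\lambda-\log N.
\]
If $\alpha\le n^{-1/2}$, then $\lambda\ge\alpha n-1$. Otherwise $\lambda\ge\alpha n/4\ge\sqrt n/4$. In both cases $\Lambda\ge(\alpha n-\log n)/8$. So it suffices to prove the bound $C^me^{-c\Lambda}$ for large $\Lambda$. Note that $\Lambda\le\lambda\le n/4$.

We view $\T$ as the subgroup $\Z[1/p]/\Z$ of $\mathbb{R}/\Z$. Let $a_{il}$ be an entry of $A$ and let $a'_{il}$ be an independent copy. Their difference is a unit with probability at least $1-\alpha'^2-(1-\alpha')^2=2\beta$. Let $y_{il}$ have the law of $a_{il}-a'_{il}$ conditioned on being a unit. For $v\in\T^n$ and $l\le N$ define
\[
\cE_l(v)=\beta\sum_{i=1}^n\EE\big(1-\cos(2\pi y_{il}v_i)\big),\qquad h_l(L)=\sum_{v\in L}e^{-\cE_l(v)}.
\]
The following properties are immediate.
\begin{itemize}
\item[(a)] The $i$-th term of $\cE_l(v)$ lies in $[0,2\beta]$. It vanishes if $v_i=0$, and it is at least $8\beta/p^2$ if $v_i$ has order $p$. Its average is $\beta$ when $v_i$ runs over any coset of $\T[p]$.
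\item[(b)] The function $\sqrt{\cE_l}$ is even and subadditive. Indeed, it is a constant multiple of the $L^2$-norm of $(1-e^{2\pi\sqrt{-1}\,y_{il}v_i})_i$.
\end{itemize}
For $\tau\in\T$ we have
\[
\big|\EE e^{2\pi\sqrt{-1}\,a_{il}\tau}\big|^2=1-\EE\big(1-\cos(2\pi(a_{il}-a'_{il})\tau)\big)\le\exp\big(-2\beta\,\EE(1-\cos(2\pi y_{il}\tau))\big).
\]
Apply Fourier inversion on $\Hom(L,\T)$ to each column, and then the inequality of arithmetic and geometric means. For every chain $\pi$ with sum $L$, this gives
\begin{equation}\label{eqFourier}
\big|\,|L|^N\,\PP(A\text{ follows }\pi)-1\big|\le\prod_{l=1}^Nh_l(L)-1\le\frac1N\sum_{l=1}^N\big(h_l(L)^N-1\big).
\end{equation}

\begin{lemma}\label{lemHoeff}
Let $g_l$ be the indicator function of the set where $\cE_l<\lambda-\Lambda/2$. Then
\[
\max(N,e^{n/\lambda^2})\,\|g_l\|\le e^{-\Lambda/16}.
\]
\end{lemma}

\begin{proof}
Put $\Theta=n\Lambda^2/\lambda^2$. On a coset of $\T^n[p]$, the function $\cE_l$ is a sum of $n$ independent variables in $[0,2\beta]$, and its mean is $\lambda$. Hoeffding's inequality gives $\|g_l\|\le e^{-\Theta/8}$. If $\Lambda\ge\log N$, then $\Theta\ge n/4$. Otherwise $\Theta\ge n/(2\log N)^2$. In both cases $\Theta\ge\max(\Lambda,16\log N)$. Also $n/\lambda^2\le\Theta/16$, since $\Lambda\ge4$. The lemma follows.
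\end{proof}

Choose $\gamma=\gamma(p)\in(0,1/8]$ so that $\sum_{s\le\gamma n}\binom nsp^s\le(5/4)^n$ for all $n$. Put $\eta=\gamma/p^2\le1/32$ and $D=e^{\eta\Lambda/4}$, and define the down-set
\[
\DD=\{L\mid |L|\le D,\text{ and }\cE_l(v)\ge\lambda-\Lambda/2\text{ for all }l\text{ and all }0\ne v\in L\}.
\]
Every $L\in\DD\cup\partial\DD$ satisfies $|L|\le pD\le e^{\eta\Lambda/2}$. By Proposition \ref{propSieve}, we never have to estimate $h_l(L)$ for other subgroups.

In the proof of the next lemma, the use of (b) goes back to Hal\'asz \cite{Hal77}. The averaging in \eqref{eqAvg} is the device of Lee \cite{Lee25} and Shen \cite[Lemma 2.6]{She26b}.

\begin{lemma}\label{lemMajor}
For each $l$ there is a function $f_l\ge0$ with $\|f_l\|\le Ce^{-\Lambda/16}$ such that
\[
h_l(L)^N-1\le\sum_{0\ne v\in L}f_l(v)\qquad\text{for all }L\in\DD\cup\partial\DD.
\]
\end{lemma}

\begin{proof}
We omit the index $l$. If $v\in\T^n[p]$ has $s$ nonzero coordinates and $1\le s\le\gamma n$, put
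\[
F(v)=\begin{cases}e\,p^N\exp\big(-\lambda s(1-\beta s/2)\big)&(\beta s\le1),\\ (2p/3)^N&(\beta s>1).\end{cases}
\]
Put $F(v)=0$ for all other $v\in\T^n$. We show that $f=2e^{-\Lambda/2}+e^{n/\lambda^2}g+F$ has the required properties. We may assume that $L\neq0$. Let $v$ minimize $\cE$ on $L\setminus\{0\}$.

\medskip
\textbf{Case I.} $\cE(v)\ge\lambda-\Lambda/2$. Then $h(L)\le1+(|L|-1)e^{-\Lambda/2}/N$. Since $|L|e^{-\Lambda/2}\le1$, we get $h(L)^N-1\le2(|L|-1)e^{-\Lambda/2}$.

\medskip
\textbf{Case II.} $\eta\lambda\le\cE(v)<\lambda-\Lambda/2$. Then $g(v)=1$, and since $\lambda$ is large,
\[
h(L)^N\le\exp(N|L|e^{-\eta\lambda})\le\exp(Ne^{-\eta\lambda/2})\le e^{n/\lambda^2}.
\]

\textbf{Case III.} $\cE(v)<\eta\lambda$. Then $L\in\partial\DD$. Let $L'\in\DD$ have index $p$ in $L$. On $L'\setminus\{0\}$ we have $\cE\ge\lambda-\Lambda/2\ge\lambda/2$, so $v\notin L'$. By (b), $\cE(av)\le p^2\eta\lambda\le\lambda/8$ for $0\le a\le p$. Since $pv\in L'$, it follows that $pv=0$ and $L=L'\oplus\F_pv$.

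Let $v$ have $s$ nonzero coordinates, and put $x=\beta s$. By (a) we have $8x/p^2<\eta\lambda$, so $s\le\gamma n$. The numbers $\cE(av)$, for $a\in\F_p$, lie in $[0,2x]$ and have average $x$. By convexity,
\begin{equation}\label{eqAvg}
h(\F_pv)\le p\,\frac{1+e^{-2x}}2\le p\,e^{-x+x^2/2}.
\end{equation}
For $0\ne y\in L'$ and $a\in\F_p$, properties (b) and (a) give respectively
\[
\cE(y+av)\ge\big(\sqrt{\lambda/2}-\sqrt{\lambda/8}\big)^2=\lambda/8,\qquad\cE(y+av)\ge\lambda-\Lambda/2-2x.
\]
If $x>1$, the first bound gives $h(L)\le p(1+e^{-2})/2+|L|e^{-\lambda/8}\le2p/3$. If $x\le1$, the second gives
\[
h(L)\le pe^{-x+x^2/2}+e^2|L|e^{-\Lambda/2}/N\le pe^{-x+x^2/2}(1+1/N).
\]
As $Nx\ge\lambda s$, we have $h(L)^N\le F(v)$ in either case.

\medskip
By Lemma \ref{lemHoeff}, it remains to bound $\|F\|=p^{-n}\sum_vF(v)$. Using $\binom ns\le(en/s)^s$ and $ne^{-\lambda}\le e^{-\Lambda}$, we get
\[
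\|F\|\le p^u(5/6)^n+ep^u\sum_{1\le s\le1/\beta}\Big(ep\,e^{-\Lambda}\,\frac{e^{\lambda\beta s/2}}s\Big)^s.
\]
We claim that $e^{\lambda\beta s/2}\le se^{3\Lambda/4}$ in this range. The left side is at most $e^{\lambda/2}=\sqrt Ne^{\Lambda/2}$, which suffices if $s\ge\sqrt N$ or $\Lambda\ge2\log N$. In the remaining case $\lambda\beta s=\lambda^2s/n\le9(\log N)^2\sqrt N/n\le1$. This proves the claim. Since $n\ge4\Lambda$, we conclude that $\|F\|\le Ce^{-\Lambda/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $K(U)$ is almost surely a tuple of finite groups, the distance is at most the sum of $|\PP(K(A)=M)-\PP(K(U)=M)|$ over such tuples $M$. Take expectations in Proposition \ref{propSieve}, for $A$ and for $U$. By \eqref{eqHaar}, the distance is at most
\[
\sum_{L(\pi)\in\DD\cup\partial\DD}|w(\pi)|\,\Big|\PP(A\text{ follows }\pi)-|L(\pi)|^{-N}\Big|+2\sum_{L(\pi)\in\partial\DD}|w(\pi)|\,|L(\pi)|^{-N}.
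\]
The first sum is at most $C^mDe^{-\Lambda/16}$, by \eqref{eqFourier}, Lemma \ref{lemMajor} and \eqref{eqMass2}.

In the second sum, the chains with $|L(\pi)|>D$ contribute at most $C^mD^{-1/2}$ by \eqref{eqMass1}. For each of the other chains, $L(\pi)$ contains some $v\ne0$ with $\sum_lg_l(v)\ge1$. So these chains contribute at most $C^mDe^{-\Lambda/16}$, by \eqref{eqMass2} and Lemma \ref{lemHoeff}. As $D=e^{\eta\Lambda/4}\le e^{\Lambda/128}$, the total is at most $C^me^{-c\Lambda}$.
\end{proof}

\begin{remark}\label{rmkSharpA}
Let $A$ have independent Bernoulli entries of mean $1/4$, and let $m=\lceil Cn\rceil$ with $C$ large. For suitable shifts, the distance in Theorem \ref{thmA} tends to $1$. To see this, choose the $B_j$ independently from Haar measure. For any fixed matrix, the spaces $K_j[p]$ are then independent and have a $\GL_n(\F_p)$-invariant law. Each is nonzero with probability at least $p^{-u-1}$, so they span $\T^n[p]$ with probability $1-o(1)$. Hence, for some deterministic shifts, they span with probability $1-o(1)$ both for $A$ and for $U$. When they span, they determine the matrix modulo $p$, and the distance between the reductions of $A$ and $U$ tends to $1$.
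\end{remark}

\subsection{Independent cokernels}\label{Sub32}

\begin{proposition}\label{propIndep}
With the notation of Theorem \ref{thmB}, we have $\tv\big((\cok(U+B_j))_j,\nu_u^m\big)\le200^mp^{-r}$.
\end{proposition}

\begin{proof}
Let $\rho$ be the distribution of $K(U)$, and let $\rho'$ be the product of its marginals. By the case $m=1$ of \eqref{eqExact},
\begin{equation}\label{eqProd}
\rho'(M)=\sum_{X}\ \prod_{j=1}^m\mu(X_j/M_j)\,|X_j|^{-N},
\end{equation}
where $X=(X_1,\dots,X_m)$ runs over the tuples of finite subgroups with $X_j\supset M_j$. Call $X$ \emph{generic} if each of the $m+1$ equations
\begin{equation}\label{eqGeneric}
\sum_iv_i=0,\qquad\sum_{i\ne j}v_i(B_j-B_i)=0\quad(1\le j\le m)
\end{equation}
has only the zero solution in the unknowns $v_i\in X_i$ that occur in it.

Suppose that $X$ is generic. Then its sum is direct, so we can define $\varphi$ on it by $\varphi(v)=-vB_i$ for $v\in X_i$. The solutions of $\varphi(v)=-vB_j$ are exactly the elements of $X_j$. Hence $(M,X)$ is a chain, with $J_j=0$ and $J_{m+j}=M_j$.

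If the sum of the $M_j$ is direct, then the sum of any chain $(M,X)$ has order $\prod_j|X_j|$. In this case \eqref{eqExact} is a part of the series \eqref{eqProd}, and this part includes all the generic terms. If the sum of the $M_j$ is not direct, then no $X$ in \eqref{eqProd} is generic. Therefore
\[
\tv(\rho,\rho')=\sum_M\big(\rho'(M)-\rho(M)\big)_+\le\sum_{X\text{ not generic}}\ \prod_{j=1}^m\sigma(X_j),\qquad \sigma(Z):=|Z|^{-N}\sum_{Z'\subset Z}|\mu(Z/Z')|.
\]

The function $\sigma$ depends only on the isomorphism type. Fix the types of the $X_j$, and choose the $X_j$ uniformly and independently. Then each $X_j[p]$ is the image of a uniform injection $\F_p^{d_j}\to\T^n[p]$. If an equation in \eqref{eqGeneric} has a nonzero solution, then it has one with $v_i\in X_i[p]$ for all $i$. There are at most $\prod_jp^{d_j}$ possibilities for the coordinates of such a solution. For each of them, some $v_i$ is uniform in $\T^n[p]\setminus\{0\}$ and independent of the others, so the equation holds with probability at most $p^{n-r}/(p^n-1)\le2p^{-r}$. Thus
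\[
\tv(\rho,\rho')\le2(m+1)p^{-r}\Big(\sum_Z\sigma(Z)|Z[p]|\Big)^m.
\]

Put $c_\infty=\prod_{i\ge1}(1-p^{-i})>0.288$. We use $|Z[p]|\le|Z'[p]|\,|Z/Z'|$, and sum first over $Z/Z'\subset\T^n/Z'\cong\T^n$ by the $q$-binomial theorem. Together with \eqref{eqCL}, this gives
\[
\sum_Z\sigma(Z)|Z[p]|\le\prod_{i=0}^{n-1}(1+p^{i+1-N})\sum_{Q\in\GG_p}\frac{|Q[p]|}{|\Aut(Q)|}\le\frac2{c_\infty}\cdot\frac2{c_\infty}<50.
\]

Finally, the columns of $U$ generate a given sublattice of index $|H|$ with probability $|H|^{-N}\prod_{i=u+1}^N(1-p^{-i})$. Since $\#\Sur(\Z_p^n,H)\ge|H|^n(1-|H[p]|p^{-n})$, we get
\[
\PP(\cok(U)\cong H)\ge\nu_u(H)\big(1-|H[p]|p^{-n}\big).
\]
By \eqref{eqCL}, $\tv(\cok(U),\nu_u)\le2p^{-n}$. So the distance in the proposition is at most
\[
2(m+1)50^mp^{-r}+2mp^{-n}\le200^mp^{-r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (1) follows from Proposition \ref{propIndep} and Theorem \ref{thmA}. It implies the ``if'' direction of (2). After division by $\prod_j\nu_u(\cS_j)\ge\varepsilon^m$, it also implies the formula in (3).

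For the ``only if'' direction of (2), we may take $A=U$ by Theorem \ref{thmA}. Suppose, after renumbering, that $r_p(B_1-B_2)=r$ is constant along a subsequence. Put $Z_j=|K_j[p]|-1$. Count the pairs $(v_1,v_2)$ that are linearly independent, and the pairs with $v_1=v_2\neq0$ and $v_1(B_1-B_2)=0$. This gives
\[
\EE(Z_1Z_2)\ge(p^n-1)(p^n-p)p^{-2N}+(p^{n-r}-1)p^{-N}\longrightarrow p^{-2u}+p^{-u-r}.
\]
On the other hand, $\EE|K_j[p]|^4=\sum_{G\subset\F_p^4}\EE\#\Sur(\cok(U),G)$ is bounded, so the variables $Z_1Z_2$ are uniformly integrable. Convergence to $\nu_u^m$ would then give $\EE(Z_1Z_2)\to p^{-2u}$ by \eqref{eqCL}, a contradiction.

For the examples in (3), let each $\cS_j$ be the set of nontrivial groups. The product is then $(1-\nu_u(0))^m$, which is at most $e^{-cm}$. Let the $B_j$ vanish outside the upper left $r\times r$ block, and let these blocks reduce to distinct elements of a subfield $\F_{p^r}\subset\M_r(\F_p)$. This is possible for $m\le p^r$, and every difference has rank $r$ modulo $p$. If the last $n-r$ rows of $A$ are dependent modulo $p$, then all $m$ cokernels are nontrivial. In both examples below the cokernels are almost surely finite.
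\begin{itemize}
\item Let $A$ be Haar random and let $r\le n/4$, so that $\kappa=r$ for large $n$. These rows are dependent modulo $p$ with probability at least $p^{n-r-1-N}=p^{-\kappa-u-1}$.
\item Let $A=A'+pU$, where $A'$ is independent of $U$ and has independent Bernoulli entries of mean $\alpha\le1/2$. Let $r=\lfloor n/2\rfloor$, so that $\kappa=\alpha n-\log n$. We have $1-\alpha\ge e^{-\alpha-\alpha^2}$ and $\alpha^2n=(\kappa+\log n)^2/n\le\kappa+2$. So one of these rows vanishes modulo $p$ with probability at least $\frac12\min\big(1,\frac n2(1-\alpha)^N\big)\ge ce^{-2\kappa}$.
\end{itemize}
In both cases the ratio tends to infinity with $\kappa$ if $m=\lfloor C\kappa\rfloor$ and $C$ is large.
\end{proof}

\subsection{Dependent cokernels}\label{Sub33}

In this section we prove Theorem \ref{thmC}. The number $m$ is fixed, and we often omit the index $n$.

Let $X=(X_1,\dots,X_m)$ be a tuple of finite subgroups of an abelian $p$-group. A \emph{relation} of $X$ is an element $(v_j)\in\bigoplus_jX_j$ with $\sum_jv_j=0$. We say that $X$ is \emph{$R$-stable} if its relations form an $R$-submodule of $\bigoplus_jX_j$.

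A tuple in $\T^n$ is \emph{$B$-consistent} if $\sum_jv_jB_j=0$ for every relation. Equivalently, some homomorphism on $\sum_jX_j$ equals $v\mapsto-vB_j$ on each $X_j$. Suppose that $X$ is $R$-stable and that $B'-B$ has entries in $R$. Then $X$ is $B$-consistent if and only if it is $B'$-consistent.

\begin{lemma}\label{lemSame}
Suppose that $B'-B\in\M_{n\times N}(R)$. Call a finite subgroup $L\subset\T^n$ \emph{exceptional} if it is the sum of a tuple that is $B$-consistent or $B'$-consistent, but not $R$-stable. If $L$ is not exceptional, then the chains with sum $L$ are the same for $B$ and for $B'$.
\end{lemma}

\begin{proof}
Take a chain for $B$ with sum $L$ and homomorphism $\varphi$. Put $Z_j=\{v\in L\mid\varphi(v)=-vB_j\}$, and set $Z_{m+j}=Z_j$. The tuple $(Z_j)$ has sum $L$ and is $B$-consistent. So it is $R$-stable, and hence $B'$-consistent. Let $\varphi'$ be the resulting homomorphism on $L$, and put
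\[
Z'_j=\{v\in L\mid\varphi'(v)=-vB'_j\}\supset Z_j.
\]
By the same argument, $(Z'_j)$ is $B$-consistent. The homomorphism that it defines agrees with $\varphi$ on every $Z_j$, so it equals $\varphi$. Therefore $Z'_j=Z_j$.

By induction on $t$, the first $t$ terms of our chain form a chain for $B'$, with homomorphism $\varphi'|_{L_t}$ and with the same group $J_t=Z_t\cap L_{t-1}$. The converse is symmetric.
\end{proof}

\begin{lemma}\label{lemRare}
Let $(B_n)$ be regular with ring $R$, and take $B=B_n$ and $B'=B_n+Y_n^R$. For every fixed $D$,
\[
\lim_{n\to\infty}\EE\sum_{\substack{L\text{ exceptional}\\|L|\le D}}|L|^{-N}=0.
\]
\end{lemma}

\begin{proof}
Up to isomorphism, there are finitely many groups $G=G_1+\dots+G_m$ of order at most $D$ with a distinguished tuple of subgroups. Fix one for which $(G_j)$ is not $R$-stable. It suffices to show that the expected number of injections $\iota:G\to\T^n$ for which $(\iota G_j)$ is $B$-consistent or $B'$-consistent is $o(|G|^n)$.

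The elements of $\Z_p^m$ that preserve the relations of $(G_j)$ form a subalgebra. It does not contain $R$, so it does not contain the module $P$ of \eqref{eqWP}. Hence there are $x\in P$ and a relation $(g_j)$ with $\sum_jx_jg_j\ne0$. Choose $\chi\in\Hom(G,\T)$ that does not vanish on this element, and put $z_j=\chi(g_j)$. Then $\sum_jz_j=0$ and $z\notin W$, so $\rk(z\cdot B)\to\infty$.

If $(\iota G_j)$ is $B$-consistent, then $\iota$ lies in the kernel of the homomorphism
\[
\Hom(G,\T^n)\to\T^N,\qquad\iota\mapsto\sum_j\iota(g_j)B_j.
\]
Taking $\iota$ equal to $\chi$ in one coordinate and to zero in the others, we see that the image contains every row of $z\cdot B$. So the kernel has order at most $|G|^np^{-\rk(z\cdot B)}=o(|G|^n)$.

Now fix an injection $\iota$. For a column $y\in R^n$ with components $y_j\in\Z_p^n$, consider $\sum_j\iota(g_j)y_j\in\T$. This is a nonzero homomorphism of $y$, because $x\in R$ and $\iota(\sum_jx_jg_j)\ne0$. The columns of $Y_n^R$ are independent and Haar random in $R^n$. Hence $(\iota G_j)$ is $B'$-consistent with probability at most $p^{-N}$.
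\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
(1) By Theorem \ref{thmA}, we may replace $A_n$ by a Haar random matrix $U$ independent of $Y=Y_n^R$. As $\Z_p\subset R$, the matrices $U+Y$ and $Y$ have the same distribution. Condition on $Y$, and compare the formulas \eqref{eqExact} for the shifts $B$ and $B'=B+Y$, summing the differences over all $M$.

By \eqref{eqMass1}, the chains with $|L|>D$ contribute at most $2C^mD^{-1/2}$. By Lemma \ref{lemSame}, the chains whose sum is not exceptional cancel. For a given $L$ of order at most $D$, the total of $|w(\pi)|$ over the chains with sum $L$ is bounded in terms of $p$, $m$ and $D$. Now average over $Y$ and apply Lemma \ref{lemRare}. The upper limit of the distance is at most $2C^mD^{-1/2}$, and $D$ is arbitrary.

\medskip
(2) Each component of $Y+E^{(n)}$ is Haar random over $\Z_p$, so the distributions are tight on $\GG_p^m$. It is therefore enough to prove convergence after tensoring with $\Z/p^k\Z$, for each $k$. Put $S=R/p^kR$, and choose $a$ so that $E$ vanishes modulo $p^k$ outside its upper left $a\times a$ block. Let $V_n$ be the quotient of $S^n$ by the last $N-a$ columns of $Y$.

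The distribution of $V_n$ converges. This is known (compare \cite{SW22,CY23}), and we recall the argument. The local factors of $S$ behave independently, so assume for the moment that $S$ is local, with residue field $\F_q$. For a finite $S$-module $V$, the kernel of any surjection $S^n\to V$ needs exactly $n+d$ generators, where $d=\dim\Tor_1^S(V,\F_q)-\dim (V\otimes_S\F_q)$. Hence
\[
\PP(V_n\cong V)=\frac{\#\Sur_S(S^n,V)}{|\Aut_S(V)|\,|V|^{N-a}}\prod_{i=0}^{n+d-1}(1-q^{i+a-N}),
\]
which converges as $n\to\infty$. No mass escapes, because the number of generators of $V_n$ is the corank of a uniform $n\times(N-a)$ matrix over $\F_q$.

Return to a general $S$. Condition on $V_n\cong V$, and choose an isomorphism uniformly. The resulting map $S^n\to V$ is a uniform surjection. Let $\xi_1,\dots,\xi_a\in V$ be the images of the first $a$ basis vectors, and let $\zeta_1,\dots,\zeta_a\in V$ be the images of the first $a$ columns of $Y$. The joint law of these $2a$ elements tends to the uniform law on $V^{2a}$. Modulo $p^k$, the $j$-th cokernel is
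\[
(V\otimes_{S}\Z/p^k\Z)\Big/\Big(\zeta_l+\sum_{i\le a}(E_{il})_j\,\xi_i\ \Big|\ l\le a\Big),
\]
where $S$ acts on $\Z/p^k\Z$ through the $j$-th coordinate. This proves (2), and it describes $\nu_{R,E}$ modulo $p^k$.

\medskip
(3) Pass to a regular subsequence, with $W$, $P$ and $R$ as in the introduction. The proof of (1) applies along this subsequence. For each $k$, the rows of the matrices $z\cdot B_n$ with $z\in W[p^k]$ generate a subgroup of $\T^N$ with at most $d_k$ generators, where $d_k$ does not depend on $n$. We choose $d_k$ so that the same holds for the columns. Put $a_k=d_1+\dots+d_k$.

By induction on $k$, these subgroups of $\T^N$ lie in an increasing sequence of divisible subgroups, the $k$-th of which is isomorphic to $\T^b$ for some $b\le a_k$. Divisible subgroups are direct summands, so a single element of $\GL_N(\Z_p)$ moves each of them onto an initial set of coordinates. We do the same for the columns. These changes of basis preserve the cokernels and the law of $Y$. The annihilator of $W[p^k]$ is $P+p^k\Z_p^m$. So we may assume that, for all $k$,
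\[
(B_n)_{il}\in P+p^k\Z_p^m\qquad\text{whenever }\max(i,l)>a_k.
\]

Pass to a further subsequence along which every entry $(B_n)_{il}$ converges, and let $E_{il}$ be an element of least norm in the class of the limit modulo $P$. Then $E$ is null. For each $k$ and all large $n$, the entries of $B_n-E^{(n)}$ lie in $R+p^k\Z_p^m$. So $Y+B_n$ and $Y+E^{(n)}$ have the same law modulo $p^k$. By (1), (2) and tightness, $\cok(A_n+B_n)$ converges to $\nu_{R,E}$ along the subsequence.

Conversely, let $R$ and $E$ be given, and let $x^{(1)},\dots,x^{(d)}$ be a $\Z_p$-basis of $R$. Take diagonal $n\times N$ matrices $\Delta_1,\dots,\Delta_d$ with entries in $\{0,1\}$ and disjoint supports of size $\lfloor n/d\rfloor$. Put $B_n=E^{(n)}+\sum_sx^{(s)}\Delta_s$. Then $\rk(z\cdot B_n)$ is bounded if $z$ annihilates $R$, and it tends to infinity otherwise. So $(B_n)$ is regular and $P=R$. As $Y+B_n$ has the law of $Y+E^{(n)}$, the limit is $\nu_{R,E}$.
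\end{proof}

As an example, we extend the formula behind Theorem \ref{thmLee}(3), which is the case $u=0$, $e=1$ and $B_n=I_n$ below.

\begin{corollary}\label{corPe}
Let $A_n$ be as in Theorem \ref{thmC}, let $e\ge0$, and let $B_n\in\M_{n\times N}(\Z_p)$ satisfy $r_p(B_n)\to\infty$. If $H_1,H_2\in\GG_p$ and $H_1/p^eH_1\cong H_2/p^eH_2\cong G$, then
\[
\lim_{n\to\infty}\PP\begin{pmatrix}\cok(A_n)\cong H_1\text{ and}\\ \cok(A_n+p^eB_n)\cong H_2\end{pmatrix}=\frac{\nu_u(H_1)\,\nu_u(H_2)}{\nu_u(\{H\mid H/p^eH\cong G\})}.
\]
If $H_1/p^eH_1\not\cong H_2/p^eH_2$, the probability is zero.
\end{corollary}

\begin{proof}
The sequence $(0,p^eB_n)$ is regular, with $W=\{(-\tau,\tau)\mid p^e\tau=0\}$. So $P=R=\{(x_1,x_2)\mid x_1\equiv x_2\bmod p^e\}$, and the entries of $(0,p^eB_n)$ lie in $R$. By Theorem \ref{thmC}(1), we may work with the two components of $Y_n^R$. They are independent uniform lifts of one uniform matrix modulo $p^e$. The law of the cokernel of a uniform lift depends only on the Smith normal form modulo $p^e$. Hence the two cokernels are conditionally independent given their common reduction modulo $p^e$.
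\end{proof}

\section{Joint distribution of non-abelian random groups}\label{Sec4}

In this section we prove Theorem \ref{thmD}. Here the limiting mixed moments are small, so we can use Lee's extension of a theorem of Sawin \cite{Saw20}. The functions $\#\Sur(\,\cdot\,,H)$ are finite and locally constant on $\GG$.

\begin{theorem}\label{thmMoments}
(\cite[Lemma 4.1 and Theorem 1.10]{Lee24}) We have $\int\#\Sur(X,H)\,d\mu_u(X)=|H|^{-u}$ for every finite group $H$. If random groups $X_{n,1},\dots,X_{n,m}\in\GG$ satisfy
\[
\lim_{n\to\infty}\EE\prod_j\#\Sur(X_{n,j},H_j)=\prod_j|H_j|^{-u}
\]
for all finite groups $H_1,\dots,H_m$, then their joint distribution converges weakly to $\mu_u^m$.
\end{theorem}

Let $H_1,\dots,H_m$ be finite groups. A subgroup $G\le\prod_jH_j$ is \emph{subdirect} if every projection $\pi_j:G\to H_j$ is surjective. Let $q_n(G)$ be the probability that a uniform $\phi\in\Hom(F_n,G)$ satisfies
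\begin{equation}\label{eqCons}
\big(\pi_1\phi(b_{1,i}),\dots,\pi_m\phi(b_{m,i})\big)\in G\qquad\text{for all }i\le N.
\end{equation}

\begin{lemma}\label{lemMixed}
We have $\displaystyle\EE\prod_{j=1}^m\#\Sur(X_{n,j},H_j)=\sum_{G\text{ subdirect}}|G|^{-u}q_n(G)+o(1)$.
\end{lemma}

\begin{proof}
A tuple of surjections $F_n\to H_j$ is the same thing as a subdirect subgroup $G$ together with $\phi\in\Sur(F_n,G)$. Each $\pi_j\phi$ factors through $X_{n,j}$ if and only if, for every $i$, the element $\phi(r_i)^{-1}$ equals the tuple in \eqref{eqCons}. This has probability $|G|^{-N}$ if \eqref{eqCons} holds, and probability zero otherwise. Finally, a uniform homomorphism $F_n\to G$ is surjective with probability $1-o(1)$.
\end{proof}

\begin{proposition}\label{propSubdirect}
For every proper subdirect subgroup $G$ there are indices $j\ne k$ and a finite simple group $S$ such that $q_n(G)\le\delta_n^{jk}(S)$ for all $n$.
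\end{proposition}

\begin{proof}
Projecting $G$ onto a subset of the factors cannot decrease $q_n(G)$. So we may assume that $G$ maps onto the product of any $m-1$ of the factors. Note that $m\ge2$.

\medskip
\textbf{Case I.} $m=2$. By Goursat's lemma, there are a finite simple group $S$ and surjections $\sigma_j:H_j\to S$ such that $\sigma_1\pi_1=\sigma_2\pi_2=:\sigma$ on $G$. Then $\sigma\phi$ is uniform in $\Hom(F_n,S)$, and \eqref{eqCons} implies that $\sigma\phi(b_{1,i})=\sigma\phi(b_{2,i})$ for all $i$. Hence $q_n(G)\le\delta_n^{12}(S)$.

\medskip
\textbf{Case II.} $m\ge3$. We use a standard commutator argument. Let $j,k,l$ be distinct, and let $h,h'\in H_j$. There is $g\in G$ with $\pi_j(g)=h$ that is trivial outside the coordinates $j$ and $k$. There is also $g'\in G$ with $\pi_j(g')=h'$ that is trivial outside $j$ and $l$. The commutator $[g,g']$ equals $[h,h']$ in the coordinate $j$ and is trivial elsewhere. So $G$ contains the commutator subgroup of $\prod_jH_j$.

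Since $G$ is proper, there are a prime $\ell$ and homomorphisms $\chi_j:H_j\to\Z/\ell\Z$, not all zero, with $\sum_j\chi_j\pi_j=0$ on $G$. If one $\chi_j$ were zero, then all would be, because $G$ maps onto the product of the other factors. So every $\chi_j$ is surjective, and $(\chi_j\pi_j)_{j<m}$ maps $G$ onto $(\Z/\ell\Z)^{m-1}$.

Put $v_j=\chi_j\pi_j\phi$. Then $v_1,\dots,v_{m-1}$ are independent and uniform in $\Hom(F_n,\Z/\ell\Z)$, and $v_m=-\sum_{j<m}v_j$. Condition \eqref{eqCons} implies that
\[
\sum_{j<m}\big(v_j(b_{j,i})-v_j(b_{m,i})\big)=0\qquad\text{for all }i\le N.
\]
Given $v_2,\dots,v_{m-1}$, the set of solutions $v_1$ is empty or is a coset of the subgroup $\{v\mid v(b_{1,i})=v(b_{m,i})\text{ for all }i\}$. Hence $q_n(G)\le\delta_n^{1m}(\Z/\ell\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Assume (3). We have $q_n(\prod_jH_j)=1$, and $q_n(G)\to0$ for every other subdirect subgroup by Proposition \ref{propSubdirect}. So (1) follows from Lemma \ref{lemMixed} and Theorem \ref{thmMoments}. Clearly (1) implies (2).

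Assume (2). Fix $j\ne k$ and a finite simple group $S$, and put $Z_n=\#\Sur(X_{n,j},S)\,\#\Sur(X_{n,k},S)$. Lemma \ref{lemMixed}, applied with four factors, shows that $\EE Z_n^2$ is bounded. So the $Z_n$ are uniformly integrable, and $\EE Z_n\to|S|^{-2u}$. On the other hand, the subgroup $S\times S$ and the diagonal subgroup in Lemma \ref{lemMixed} give
\[
\EE Z_n\ge|S|^{-2u}+|S|^{-u}\delta_n^{jk}(S)+o(1).
\]
This proves (3).
\end{proof}

\begin{remark}\label{rmkNonab}
Let $m=2$ and $b_{1,i}=1$, and let $x_1,\dots,x_n$ be a basis of $F_n$. Lee's hypothesis gives $\delta_n^{12}(S)\le|S|^{-d_n}$, so it implies (3). In the two examples below we take $b_{2,i}=1$ for $i>n$.
\begin{enumerate}
\item Let $b_{2,i}=x_i^{\ell_n}$, where the primes $\ell_n$ tend to infinity. The normal closure of these elements maps to zero in $(\Z/\ell_n\Z)^n$, so $d_n=0$. But $\delta_n^{12}(S)=|S|^{-n}$ as soon as $\ell_n>|S|$. Thus the two groups are asymptotically independent.
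\item Condition (3) cannot be restricted to abelian $S$. Let $\Gamma_n$ be the intersection of the kernels of all surjections from $F_n$ onto the alternating group $\mathrm{Alt}_5$. The quotient $F_n/\Gamma_n$ is a power of $\mathrm{Alt}_5$, so it is perfect. Hence we can choose $b_{2,i}\in\Gamma_n$ with the same image as $x_i$ in the abelianization of $F_n$. Then $\delta_n^{12}(\Z/\ell\Z)=\ell^{-n}$ for every prime $\ell$, while $\delta_n^{12}(\mathrm{Alt}_5)\to1$.
\end{enumerate}
\end{remark}

\end{document}
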